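# Quantifier elimination for real closed valued fields by two substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We eliminate a block of existential quantifiers over real closed valued fields in three steps. A substitution removes the valuation, Tarski's theorem is applied once, and a second substitution restores the valuation. Correctness rests on two short lemmas about inequalities. This proves the Cherlin–Dickmann theorem in the uniform algorithmic form of Alonso and Lombardi, with a singly exponential size bound for one block. Separately, we obtain their cell decomposition from the ordinary Taylor formula.

## 1. Introduction

A *real closed valued field* is a real closed field $R$ with a convex subring $V\ne R$ containing $1$. Since $V\supseteq[-1,1]$, it is a valuation ring. Let $v$ be its valuation. As in [AL], we write $f\preceq g$ for $v(f)\le v(g)$, and we abbreviate $\neg(g\preceq f)$ to $f\prec g$. The theory RCVF of these fields has the language $(0,1,+,-,\times,=,\le,\preceq)$.

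**Theorem 1.** *There is an algorithm that takes a quantifier-free formula $\Phi(a,x)$, where $a$ and $x$ are tuples of variables, and returns a quantifier-free formula $\Psi(a)$ such that*
$$\mathrm{RCVF}\vdash\ \exists x\,\Phi(a,x)\leftrightarrow\Psi(a).$$
*The terms of both formulas are polynomials with integer coefficients.*

This is the main theorem of Alonso and Lombardi [AL, Theorem 3.2.1].

### Previous proofs

Quantifier elimination for RCVF is due to Cherlin and Dickmann [CD]. The simplest earlier proofs I know are of two kinds.

* **Embedding proofs.** The textbook proofs [PD, Theorem 4.5.1] and [ADH, §3.6] use a model-theoretic embedding test. They need the extension theory of convex valuations, both to real closures and to simple transcendental extensions. Van den Dries and Lewenberg [DL] treat o-minimal fields more generally. They reduce the transcendental step to the fact that a realization of a cut gives at most two extensions of $V$. These proofs provide no algorithm beyond a search through formal proofs.
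* **The explicit algorithm of [AL].** It carries valuations through the Cohen–Hörmander proof of Tarski's theorem, one variable at a time. It needs generalized Taylor formulae, piecewise linear formulas for valuations at and between roots, and parametrized tableaux of valued sign conditions.

### What is new

The contribution is the proof in §2, which is complete in that section. Its only outside ingredient is the following theorem, which involves no valuation.

> **Tarski's theorem** [T]. From a formula in the language of ordered rings one can compute a Boolean combination of inequalities $P>0$, with $P$ an integer polynomial in the free variables, that is equivalent to it in every real closed field.

The proof works inside one fixed field. It uses no extension of fields or valuations, no saturation, no residue field, no elimination in the value group, and no analysis of the roots of the input polynomials. It treats all the variables $x$ at once. Since any algorithm for Tarski's theorem may be used, it also gives a singly exponential size bound, which [AL] does not provide.

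Three further theorems are announced in the introduction of [AL]. The two on projections follow in §3. The third, on cell decomposition, receives an independent proof in §4.

### Sources of ideas

Replacing $V$ by a parameter realizing its cut is familiar from work on externally definable sets by Baisalov and Poizat [BP] and by Ealy and Maříková [EM]. Their parameters lie in an elementary extension. Ours lie in $R$, one on each side of the cut, and mirror the two extensions in [DL]. Moving such parameters past a quantifier resembles Nelson's reduction algorithm [N]. Reading a sign from a dominant coefficient is the usual way of computing with infinitesimals [BPR].

## 2. Proof of Theorem 1

### The algorithm

Let $s,t$ be two new variables.

**Step 1.** Write $\Phi$ as a combination, by $\wedge$ and $\vee$, of atoms and negated atoms. Obtain $\Phi^*(a,x,s,t)$ by replacing the literals that involve $\preceq$:
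$$f\preceq g\quad\leadsto\quad g^2\le s f^2,\qquad\qquad \neg(f\preceq g)\quad\leadsto\quad g^2>t f^2 .$$

**Step 2.** Apply Tarski's theorem to $\exists x\,\Phi^*$. The result $\Theta(a,s,t)$ is a Boolean combination of inequalities $P>0$ with $P\in\mathbb Z[a,s,t]$.

**Step 3.** Write each such $P$ as $\sum_{k=1}^N c_k(a)M_k$. Here the $M_k$ are distinct monomials $s^it^j$, listed by increasing $j$ and, for equal $j$, by increasing $i$. Obtain $\Psi(a)$ from $\Theta$ by replacing $P>0$ with
$$[P]:\qquad \bigvee_{k=1}^N\Big(c_k>0\ \wedge\ \bigwedge_{l<k}c_k\preceq c_l\ \wedge\ \bigwedge_{l>k}c_k\prec c_l\Big).$$
In words, $[P]$ says that the last coefficient of least valuation is positive.

### Correctness

Fix a real closed valued field $(R,V)$ and a value of $a$ in $R$.

A *bracket* is a pair $(s,t)\in R^2$ with $1\le s\in V$ and $t>V$, meaning that $t$ exceeds every element of $V$. Brackets exist because $V\neq R$. They satisfy $v(s)=0$ and $v(t)<0$.

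A property holds *eventually* if there is a bracket $(s_0,t_0)$ such that it holds for all brackets with $s\ge s_0$ and $t\le t_0$. If finitely many properties hold eventually, so does their conjunction: take the largest $s_0$ and the smallest $t_0$.

**Lemma 1.** *Fix $x$. If $\Phi(a,x)$ holds, then $\Phi^*(a,x,s,t)$ holds eventually. If $\Phi^*(a,x,s,t)$ holds for some bracket, then $\Phi(a,x)$ holds.*

*Proof.* Both assertions are preserved by $\wedge$ and $\vee$, so it suffices to check the two replaced literals.

If $f=0$, the first literal and its replacement both say $g=0$. The second and its replacement both say $g\neq0$.

If $f\ne0$, put $z=(g/f)^2$, so that $f\preceq g$ means $z\in V$. If $z\in V$, then $z\le s$ holds eventually and $z>t$ holds for no bracket. If $z\notin V$, then $z/2>V$, so $z>t$ holds eventually and $z\le s$ holds for no bracket. ∎

**Lemma 2.** *Eventually, $P(a,s,t)>0$ is equivalent to $[P](a)$.*

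*Proof.* If all coefficients vanish at $a$, both statements are false. Otherwise let $c_k$ be the last coefficient of least valuation. For $l\ne k$ write
$$r=\frac{c_lM_l}{c_kM_k}=u\,s^pt^q,\qquad u=\frac{c_l}{c_k}\in V,\quad p,q\in\mathbb Z .$$
It suffices to show that eventually $|r|<1/N$, for then $P$ eventually has the sign of $c_k$. We may assume $u\neq0$. By convexity, $v(r)>0$ implies $|r|<1/N$. The ordering of the monomials leaves three cases.

* If $l<k$ and $q<0$, then $v(r)=v(u)+q\,v(t)>0$.
* If $l<k$ and $q=0$, then $p<0$. So $|r|\le |u|/s<1/N$ once $s\ge 1+N|u|$.
* If $l>k$, then $q\ge0$ and $v(u)>0$. So $t_0=|u|^{-1/(q+1)}>V$. For $t\le t_0$ we have $|r|\le s^p/t$, and hence $v(r)>0$. ∎

By Lemma 1, if $\exists x\,\Phi(a,x)$ is true, then $\Theta(a,s,t)$ holds eventually. If it is false, then $\Theta(a,s,t)$ holds for no bracket. Now apply Lemma 2 to the finitely many inequalities of $\Theta$. We find that eventually
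$$\exists x\,\Phi(a,x)\iff\Theta(a,s,t)\iff\Psi(a).$$
The outer statements do not involve the bracket, so they are equivalent. This holds for every $a$ in every model of RCVF, so the equivalence is provable in RCVF. Theorem 1 is proved. ∎

**Example.** Take $\exists x\,(a\preceq x\wedge x\prec b)$. Step 1 gives $\exists x\,(tb^2<x^2\le sa^2)$. For positive $s,t$, this says $a^2s-b^2t>0$. Step 3 gives
$$(a^2>0\wedge a^2\prec -b^2)\ \vee\ (-b^2>0\wedge -b^2\preceq a^2),$$
which is equivalent to $a\prec b$. Using a single parameter $s=t$ would give the wrong answer $a^2>b^2$.

## 3. Size, uniformity and projections

Applying Theorem 1 from the inside out, with $\forall=\neg\exists\neg$, eliminates all quantifiers from any formula. For one block we have the following bound.

**Corollary 1.** *Suppose $\Phi$ has $m$ atoms, with terms of degree at most $d\geq2$, in $\ell\ge1$ variables $a$ and $n\ge1$ variables $x$. Then one can compute a formula $\Psi$ as in Theorem 1 with $(md)^{O(n\ell)}$ atoms, of degree $d^{O(n)}$.*

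*Proof.* For real closed fields and formulas without $\preceq$, this statement is the one-block case of [BPR, Theorem 14.16]. Apply it to $\exists x\,\Phi^*$, which has $m$ atoms of degree at most $2d+1$ and has $\ell+2$ free variables. The resulting $\Theta$ has $(md)^{O(n\ell)}$ atoms of degree at most $\delta=d^{O(n)}$. Step 3 replaces each atom by $N^2\le(\delta+1)^4$ atoms and does not increase degrees. ∎

Let $K$ be a subfield of $R$. A subset of $R^n$ is *constructible over $K$* if it is defined by a quantifier-free formula with coefficients in $K$. This agrees with the definition by valued sign conditions in [AL]. Indeed, for nonzero $f_j$ and integers $n_j$, the sign of $\sum n_jv(f_j)$ is expressed by comparing two products of powers of the $f_j$.

**Corollary 2** ([AL, Theorems 3.2.2 and 4.1.1]). *Quantifier elimination with coefficients in $K$ is uniformly computable. In particular, the projection of a constructible set is constructible, and a description of it can be computed by ring operations on the original coefficients. Its size is explicitly bounded in terms of the size of the original description.*

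*Proof.* Treat the coefficients as additional free variables, eliminate the quantifiers, and substitute the coefficients back. Sign and divisibility tests are needed only to evaluate atoms with no remaining variable. Corollary 1 bounds the size. If disjunctive normal form is required, a formula with $M$ atoms has one with at most $2^M$ conjunctions of $M$ literals. ∎

For a commutative ring $A$, a point of the real-valuative spectrum $\operatorname{Sperv}A$ is a homomorphism from $A$ to a real closed valued field. Two homomorphisms are identified when they induce the same relations $\le$ and $\preceq$ on $A$. The constructible subsets are given by quantifier-free conditions on the images of finitely many elements of $A$.

**Corollary 3** (de la Puente; see [AL, Theorem 3.3.2]). *The map $\operatorname{Sperv}A[X]\to\operatorname{Sperv}A$ sends constructible sets to constructible sets.*

*Proof.* A constructible set $S$ is given by a formula $\Phi(a,X)$, where $a$ is a tuple of coefficients from $A$. By Theorem 1, the restriction to $A$ of any point of $S$ satisfies $\Psi(a)$. Conversely, suppose $\varphi:A\to R$ satisfies $\Psi(a)$. Then some $x\in R$ satisfies $\Phi(\varphi(a),x)$, and $X\mapsto x$ extends $\varphi$ to a point of $S$. So $\Psi(a)$ defines the image of $S$. ∎

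## 4. Cell decomposition from the ordinary Taylor formula

This section is not needed for Theorem 1. We keep the induction and the coordinates of [AL], and replace the generalized Taylor formulae by Lemma 3. We repeatedly use a consequence of convexity: $v(y+z)=\min(v(y),v(z))$ for $y,z\ge0$.

### Monotonicity prevents cancellation

**Lemma 3.** *If $P\in R[X]$ has degree $d\ge1$ and is monotone between $e$ and $x\neq e$, then*
$$v\big(P(x)-P(e)\big)=\min_{1\le k\le d}\big(v(P^{(k)}(e))+k\,v(x-e)\big).\tag{1}$$

*Proof.* We use the standard comparison of norms by interpolation. Put
$$Q(u)=P(e+u(x-e))-P(e)=\sum_{k=1}^d q_ku^k,\qquad q_k=\frac{P^{(k)}(e)(x-e)^k}{k!}.$$
Monotonicity gives $|Q(j/d)|\le|Q(1)|$ for $0\le j\le d$. By Lagrange interpolation, each $q_k$ is a rational linear combination of the $Q(j/d)$. Hence $v(q_k)\ge v(Q(1))$. Conversely, $Q(1)=\sum q_k$ gives $v(Q(1))\ge\min_k v(q_k)$. ∎

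Solving (1) for $v(x-e)$, and omitting derivatives that vanish at $e$, gives
$$v(x-e)=\max_{1\le k\le d}\ \frac{v(P(x)-P(e))-v(P^{(k)}(e))}{k}.\tag{2}$$

Suppose next that $PP'$ has no zero on an open interval $I$. Let $e$ be the left endpoint of $I$ if $PP'>0$, and the right endpoint otherwise. Then $|P|$ increases away from $e$. This endpoint is finite, since $|P|$ tends to infinity at $\pm\infty$. For $x\in I$ we have $|P(x)|=|P(e)|+|P(x)-P(e)|$, so (1) gives
$$v(P(x))=\min_{0\le k\le d}\big(v(P^{(k)}(e))+k\,v(x-e)\big).\tag{3}$$

### The statement

Let $g_1,\dots,g_m\in K[x_1,\dots,x_n]$ be nonzero. After a linear change of variables, a *Cohen–Hörmander stratification* for them consists of finite families $F_i\subset K[x_1,\dots,x_i]\setminus\{0\}$, for $1\le i\le n$, with all $g_j\in F_n$. A *stratum* of $R^i$ is a nonempty set obtained by prescribing the signs of all members of $F_1\cup\dots\cup F_i$. Put $F_0=K^\times$, and regard $R^0$ as a single stratum.

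This classical construction involves no valuation; see [BCR, §9.1] and [AL, §4.2]. It has the following properties, where $D$ is any stratum of $R^{i-1}$, and degrees, derivatives and roots refer to $x_i$.

* **(S1)** The members of $F_i$ have leading coefficients in $K^\times$, and $F_i\cup\{0\}$ is closed under differentiation.
* **(S2)** Over $D$, the real roots of the members of $F_i$ form a strictly increasing list of Nash functions. The strata over $D$ are their graphs and the bands they delimit.
* **(S3)** $F_{i-1}$ contains the "constants" of the Cohen–Hörmander algorithm. That is, close $F_i$ under derivatives and pseudo-remainders, discarding leading terms that vanish on $D$ and the zero polynomial. This gives a finite family $L$ whose leading coefficients vanish nowhere on $D$, and whose members of degree $0$ lie in $F_{i-1}$.

We assume that each $F_i$ has a member of positive degree. By (S1) it then has one of degree one, so every band has a finite endpoint. The final remark treats the remaining case.

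Let $\Gamma$ be the divisible hull of $v(K^\times)$. A function is *semilinear* if it is built from its arguments and constants in $\Gamma$ by rational linear combinations, $\min$ and $\max$.

**Theorem 2** ([AL, Theorem 4.2.5]). *For each $k$-dimensional stratum $C\subseteq R^n$ there is a Nash isomorphism $h:(R_{>0})^k\to C$ with the following properties, where $x=h(t_1,\dots,t_k)$ and $\tau=(v(t_1),\dots,v(t_k))$.*

1. *For each $f\in F_n$ that is nonzero on $C$, the value $v(f(x))$ is a semilinear function of $\tau$.*
2. *Each $\tau_j$ is a semilinear function of the values $v(f(x))$, where $f$ ranges over the members of $F_1\cup\dots\cup F_n$ that are nonzero on $C$.*
3. *Let $S$ be defined by conditions on the signs of the $g_j$ and of integer combinations of their finite valuations. Then $h^{-1}(S\cap C)$ is a finite union of sets, each defined by finitely many conditions $\lambda(\tau)=\alpha$ and $\mu(\tau)>\beta$, with $\lambda,\mu$ integer linear forms and $\alpha,\beta\in\Gamma$.*

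*Proof.* Assertion 3 follows from assertion 1. The signs of the $g_j$ are constant on $C$, so one only has to split into cases at each $\min$ and $\max$ and clear denominators.

We prove assertions 1 and 2 for strata of $R^i$ by induction on $i$. The case $i=0$ is trivial. Let $C$ lie over $D$, with $h_D$ already constructed.

Call a function $\varphi:D\to R$ *good* if it has constant sign and, unless it is zero, $v(\varphi\circ h_D)$ is semilinear in $\tau$. Products and quotients of nonzero good functions are good, and so are sums of positive good functions. By induction and (S3), the members of $L$ of degree $0$ are good. So are all leading coefficients in $L$, since they are rational multiples of such members.

**Claim.** *The table of signs of $L$, at its real roots and on the intervals they delimit, is the same at every point of $D$. Thus the ordered roots are functions on $D$. For any such roots $\eta,\eta'$ and any $Q\in L$, the functions $\eta-\eta'$ and $Q(\eta)$ are good.*

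We introduce the members of $L$ in order of increasing degree. The claim is clear for those of degree $0$. Let $P$, of positive degree, be the next member. Its nonzero derivatives and pseudo-remainders have already been introduced.

An old root $\eta$ is a root of some earlier $Q$, with leading coefficient $c$. Pseudo-division gives $c^jP(\eta)=T(\eta)$ for some $j$, where $T$ is zero or an earlier member. So $P(\eta)$ is good. The signs of $P$ at $\pm\infty$ are constant too. On each interval $I$ delimited by the old roots, $P'$ has no zero, so $P$ is strictly monotone. These facts determine the new table of signs, with at most one new root $\xi$ in each $I$.

If $e$ is a finite endpoint of $I$, formula (2) with $x=\xi$ and $P(\xi)=0$ shows that $\xi-e$ is good. Hence all differences of consecutive roots are good. By addition, all differences of roots are good. Finally, (3) shows that $Q(\xi)$ is good for every earlier $Q$ of positive degree. This proves the claim.

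If $C$ is the graph of a root $\eta$, take $h=(h_D,\eta\circ h_D)$. Assertion 1 follows from the claim, and assertion 2 is inherited from $D$.

If $C$ is a band $\eta<x_i<\eta'$, introduce the coordinate
$$t'=\frac{x_i-\eta}{\eta'-x_i}.$$
Use $t'=x_i-\eta$ instead if $\eta'=+\infty$, and $t'=\eta'-x_i$ if $\eta=-\infty$. By (S2), this gives a Nash isomorphism $C\cong D\times R_{>0}$, and hence defines $h$. Put $\tau'=v(t')$. For a bounded band,
$$v(x_i-\eta)=v(\eta'-\eta)+\max(\tau',0),\qquad v(\eta'-x_i)=v(\eta'-\eta)+\max(-\tau',0).$$
So in every case $v(x_i-e)$ is semilinear in $(\tau,\tau')$ for each finite endpoint $e$. By (S1), each $f\in F_i$ either lies in $K$ or satisfies the hypothesis of (3) on the band. Formula (3) and the claim now give assertion 1.

Each finite endpoint $e$ is a root of some $f\in F_i$, which is monotone between $e$ and $x_i$. Formula (2), with the two points exchanged, gives
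$$v(x_i-e)=\max_{1\le j\le\deg f}\ \frac{v(f(x))-v(f^{(j)}(x))}{j}.$$
Since $\tau'$ is one such value or the difference of two, assertion 2 follows. ∎

**Remark (the degenerate case).** If $F_i\subset K$, the fibre over $D$ is the whole line. Take $x_i=t'-1/t'$. Assertions 1 and 3 are unchanged, and for this coordinate assertion 2 becomes
$$\tau'=\tfrac12\operatorname{sign}(x_i)\,v(1+x_i^2).$$
The dependence on a sign is unavoidable, so the statement in [AL] needs the same proviso. Indeed, any Nash isomorphism $R\to R_{>0}$ tends to $0$ at one end and to $+\infty$ at the other, whereas every polynomial $F$ satisfies $v(F(x))=v(F(-x))$ for all large $x$.
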